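\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathbf e}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Magnetic subbands of a laser-driven superlattice near the cyclotron resonance:\\ suppression without collapse.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A superlattice in a transverse magnetic field, irradiated near the cyclotron frequency, is studied without the Kramers-Henneberger approximation and without assuming a weak potential. For analytic profiles, the long-time drift speed of every electron state is proved to be asymptotically at most an explicit constant times $|\omega-\omega_c|^{1/2}$, apart from a discrete set of barrier heights and finitely many orbit centres per period. The power is optimal for every profile, and the constant is optimal for the sinusoidal one. States whose lifetime exceeds every power of the inverse detuning are constructed and their dispersion is calculated. In the sinusoidal case the Bessel function of the Kramers-Henneberger theory is replaced by its envelope, the Laguerre factor disappears and the period is halved. Thus the subbands are suppressed as the resonance is approached, but they do not collapse at the zeros of $J_0$.
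\end{abstract}

\maketitle

\section{Introduction.}

A strong periodic field can change the width of an electronic band. In a superlattice driven along its growth direction, the miniband width is multiplied by a Bessel function $J_0$ of the field amplitude and vanishes at its zeros \cite{dk,holthaus}. The accompanying dynamical localization has been observed in semiconductors under THz radiation \cite{keay} and is widely used in optical lattices \cite{review}.

A magnetic field parallel to the layers replaces the minibands by magnetic subbands, whose energy depends on the centre $x_0$ of the cyclotron orbit \cite{maan}. Their slope gives a drift along the layers, which also explains the commensurability oscillations of modulated electron gases \cite{weiss}. Rodr\'{\i}guez-Castellanos and P\'erez-Maldonado \cite{rp} added a laser field of amplitude $F$ and frequency $\omega$. They used the Kramers-Henneberger approximation (KHA), in which the potential is averaged over the driven motion. For the profile $V_b[1-\cos(2\pi x/d)]/2$ they obtained, to first order, the dispersion
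\begin{equation}\label{kha}
-\frac{V_b}{2}J_0\!\left(\frac{F}{F_0}\right)e^{-\pi^2l_B^2/d^2}L_n\!\left(\frac{2\pi^2l_B^2}{d^2}\right)\cos\frac{2\pi x_0}{d},
\end{equation}
where $l_B$ is the magnetic length and $F_0$ vanishes linearly at the cyclotron frequency $\omega_c$. They predicted a collapse at the zeros of $J_0$. They also predicted the suppression of the subbands of any profile as $\omega\to\omega_c$, where they expected the KHA to become exact. Later studies of irradiated periodic systems in a magnetic field assume a weak modulation \cite{dietel,torres}. Without modulation the problem is exactly solvable \cite{shi}.

Rigorous results exist at resonance and away from it. At $\omega=\omega_c$ the Floquet spectrum is absolutely continuous if the force of the potential is small compared with the driving force \cite{gy,abc}. Asch, Bourget and Meresse \cite{abm} found the asymptotic velocity for forces that vanish at infinity, which excludes periodic potentials. For small decaying potentials and most non-resonant frequencies the spectrum is pure point \cite{gt}. None of these works determines the subbands as the detuning tends to zero.

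Here that limit is treated for the full time-dependent equation. We prove the suppression for all states at once, with an explicit rate [Eq.~(\ref{upper})]. We then obtain the dispersion of a family of long-lived states [Eq.~(\ref{quasi})] and, at commensurate frequencies, a lower bound for the slopes of the exact subbands [Eq.~(\ref{lower})]. For the sinusoidal profile the upper and lower bounds coincide and give Eq.~(\ref{law}), which contains no Bessel oscillations.

\section{Schr\"odinger equation. Evolution near the resonance.}

\subsection{Quasienergies and drift.}

The growth direction is $OX$ and the magnetic field points along $OZ$. We use units $\hbar=m^*=\omega_c=1$, so that $l_B=1$. The potential is real, nonconstant and analytic, and its mean is dropped:
\begin{equation}
V(x)=\sum_\kappa V_\kappa e^{i\kappa x},\qquad \sum_\kappa|V_\kappa|e^{\theta_0|\kappa|}<\infty .
\end{equation}
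Here $\theta_0>0$ and $\kappa$ runs over the nonzero multiples of $2\pi/d$.

The passage to the frame of the driven orbit \cite{rp} is exact. With $x$ measured from $x_0$ and scalar terms omitted, it gives
\begin{equation}\label{sch}
i\partial_t\varphi=\bigl[N+V(x_0+x+a\cos\omega t)\bigr]\varphi,\qquad N=\tfrac12(p^2+x^2-1).
\end{equation}
The amplitude is $a=eF/|\omega^2-1|$ for polarization along $OX$, and this value divided by $\omega$ for polarization along $OY$. In both cases $|F/F_0|=2\pi a/d$. Put $\Delta=\omega-1$ and $T=2\pi/\omega$. Limits are taken as
\begin{equation}\label{limit}
\Delta\to0\ \text{ with fixed sign},\qquad a|\Delta|\to c>0 .
\end{equation}
This includes a fixed laser amplitude, for which $c=eF/2$. The letters $C,\gamma$ denote positive constants independent of $\omega$.

Let $U(t)$ be the propagator of Eq.~(\ref{sch}). The eigenvalues $e^{-i\varepsilon T}$ of $U=U(T)$ define the quasienergies $\varepsilon$. Up to a sign and a bounded oscillation imposed by the laser, the displacement of the guiding centre along $OY$ is
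\begin{equation}
D(t)=iU(t)^\dagger\partial_{x_0}U(t)=\int_0^tU(s)^\dagger V'(x_0+x+a\cos\omega s)U(s)\,ds .
\end{equation}
Hence $v(t)=\|D(t)\|/t$ is the largest mean drift speed of any state. An analytic subband $\varepsilon(x_0)$ with eigenvector $\psi$ satisfies $\varepsilon'=\langle\psi,D(nT)\psi\rangle/nT$ for every $n$, so $v(nT)$ bounds the slope of every subband.

The results will be expressed through
\begin{equation}\label{w}
w(x_0,s)=\sum_\kappa V_\kappa e^{i\kappa x_0}\sqrt{\frac{2}{\pi|\kappa|}}\cos\Bigl(|\kappa|s-\frac\pi4\Bigr)
\end{equation}
and the two functions
\begin{equation}
M(x_0)=\max_s|\partial_{x_0}w|,\qquad
\cE(x_0)=\begin{cases}\min_s w,&\omega<\omega_c,\\ \max_s w,&\omega>\omega_c.\end{cases}
\end{equation}

\subsection{Evolution over a fixed number of cycles.}

Write $z=(x,p)$, $\ee_t=(\cos t,\sin t)$ and $b(t)=a(\cos\Delta t,-\sin\Delta t)$. Then $U(t)=e^{-itN}S(t,0)$, where $S(t,t')$ is generated by
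\[
V_t=V\bigl(x_0+\ee_t\cdot(z+b(t))\bigr).
\]
Note that $|b'|\to c$ and $b''=O(1/a)$. Put $D(t,t')=iS^\dagger\partial_{x_0}S$, so that $D(t)=D(t,0)$.

We use the following facts of the Weyl calculus \cite{weyl}, with the notation $\langle Z\rangle=(1+|Z|^2)^{1/2}$. An operator is \emph{of order} $f$ if its symbol and each derivative of it are bounded by a constant times $f$. For the weights used below, orders multiply under operator products. Operators of order 1 are bounded, and those whose order vanishes at infinity are compact.

A \emph{cutoff at scale} $\Lambda$ is an operator $X$ with symbol $\chi(z/\Lambda)$, where $0\le\chi\le1$ is smooth and constant outside a compact set. It satisfies $\|X\|\le1+o(1)$ as $\Lambda\to\infty$. If $\hat h$ is of order 1, with symbol $h$, then $[\hat h,X]=O(\Lambda^{-1})$ and
\begin{equation}\label{cv}
\|\hat hX\|\le[C+O(\Lambda^{-1})]\max_{|\alpha|\le\alpha_0}\ \sup_{z/\Lambda\in{\rm supp}\,\chi}|\partial^\alpha h|+O(\Lambda^{-2}),
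\end{equation}
with universal $C$ and $\alpha_0$. Finally, let $\chi$ vanish near a closed disc of radius $R$. Then $X$ is $O(\Lambda^{-\infty})$ on the span of the oscillator states that are centred at $\Lambda$ times the centre of the disc and have $\sqrt{2n+1}\le R\Lambda$.

Two oscillatory estimates are needed. Let $\rho\ge1$, and consider an interval of bounded length. Van der Corput's lemma \cite{stein} bounds $\int e^{i\kappa\rho\cos(s-\phi)}f(s)\,ds$ by $C\rho^{-1/2}(\sup|f|+\int|f'|)$. The factor $\rho^{-1/2}$ improves to $(\rho\epsilon)^{-1}$ if $|\sin(s-\phi)|\ge\epsilon$ throughout. Cutting the interval at distance $\rho^{-1/4}$ from the stationary points $s_*\in\phi+\pi\mathbb Z$ gives
\begin{align}
\Bigl|\int e^{i\kappa\rho\cos(s-\phi)}f(s)\,ds\Bigr|&\le C\rho^{-1/2}\max|f(s_*)|+C\rho^{-3/4}\|f\|_{C^1},\label{one}\\
\Bigl|\iint_{s'<s}e^{i\rho[\kappa\cos(s-\phi)+\kappa'\cos(s'-\phi)]}f(s,s')\,ds\,ds'\Bigr|&\le C\rho^{-3/4}\|f\|_{C^2}.\label{two}
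\end{align}
In Eq.~(\ref{one}) the maximum and the norm are taken on the interval enlarged by 1. In Eq.~(\ref{two}) the cuts produce a bounded number of rectangles and triangles. A rectangle contributes $O(\rho^{-1})$, by applying the lemma in both variables. A triangle contributes $O(\rho^{-3/4})$, either because its side is $O(\rho^{-1/4})$ or because it avoids the stationary points.

Now let $t-t'$ be bounded and set $Z=z+b(t')=\rho\,\ee_\phi$. The $n$th Dyson term of $S(t,t')$ is a sum over $\kappa_1,\dots,\kappa_n$ of time-ordered integrals. Apart from the factors $-iV_{\kappa_j}e^{i\kappa_jx_0}$, the symbol of the integrand is
\[
\exp\Bigl(i\rho\sum_j\kappa_j\cos(t_j-\phi)\Bigr)\exp\Bigl(i\sum_j\kappa_j\ee_{t_j}\cdot[b(t_j)-b(t')]+\frac i2\sum_{j<l}\kappa_j\kappa_l\sin(t_j-t_l)\Bigr).
\]
Derivatives in $z$ and $x_0$, and time derivatives of the second exponential, cost only powers of $\sum|\kappa_j|$. Apply Eq.~(\ref{one}) for $n=1$, and Eq.~(\ref{two}) in $t_1,t_2$ for $n\ge2$. The remaining integrations give $C^n/(n-2)!$, so the series converges. Since $D=i\partial_{x_0}S+i(S^\dagger-1)\partial_{x_0}S$, we obtain
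\begin{equation}\label{dyson}
\begin{split}
&S-1\ \text{ and }\ D\quad\text{are of order }\langle Z\rangle^{-1/2},\\
&i(S-1)-\int_{t'}^tV_s\,ds\ \text{ and }\ D-\int_{t'}^tV'_s\,ds\quad\text{are of order }\langle Z\rangle^{-3/4}.
\end{split}
\end{equation}
The statement on $S-1$ holds for any path $b$ with two bounded derivatives. It also holds if a constant imaginary vector of length $\theta<\theta_0$ is added to the path.

Take $t-t'=2\pi m$, with $m$ a fixed integer, and replace $b(s)-b(t')$ by $(s-t')b'(t')$ at the cost $O(1/a)$. The harmonic $\kappa$ of the first-order term becomes an integral over one cycle, with amplitude
\[
f(s)=e^{i\kappa(s-t')\ee_s\cdot b'}\sum_{l=0}^{m-1}e^{2\pi il\kappa\,\ee_s\cdot b'}.
\]
At the stationary points $\ee_s\cdot b'=\pm r$, where $r=b'(t')\cdot Z/\rho$ is the rate of change of the orbit radius. By Eq.~(\ref{one}), each derivative of the symbol of $D(t,t')$ is bounded by
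\begin{equation}\label{phi}
C_\alpha\rho^{-1/2}\Phi_m(r)+O(\rho^{-3/4}+a^{-1}),\qquad
\Phi_m(r)=\sum_\kappa|V_\kappa|e^{\theta_0|\kappa|}\Bigl|\sum_{l=0}^{m-1}e^{2\pi il\kappa r}\Bigr|,
\end{equation}
with $C_\alpha$ independent of $m$. The functions $\Phi_m/m$ are continuous and uniformly bounded. They tend to zero as $m\to\infty$ unless $r/d$ belongs to the countable set $\mathbb Q/2\pi$.

For $m=1$, apply Eq.~(\ref{one}) to $f-1$ instead. The symbol of $D(t,t')$ is then
\begin{equation}\label{avg}
\int_0^{2\pi}V'(x_0+\ee_s\cdot Z)\,ds+O(|r|\rho^{-1/2}+\rho^{-3/4}+a^{-1}),
\end{equation}
with the same error bound for its derivatives. The same formula holds for $i(S-1)$, with $V$ in place of $V'$.

\subsection{Escape from small orbits.}

The estimates above give no gain when $\rho$ is of order one. We show that an electron spends little time on such orbits. The tool is complex translation, in the manner of Ref.~\cite{ac}.

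At exact resonance the path is a straight line, $b(t)=ctu$ with $|u|=1$. Let $\mathcal T$ be the unitary translation $\mathcal T^{-1}z\mathcal T=z+2\pi cu$. As in Refs.~\cite{gy,abm}, $S(2\pi n,0)=\mathcal T^{-n}R_0^n$ with $R_0=\mathcal TS(2\pi,0)$. For $0<\theta<\theta_0$, the operator $S_\theta=e^{-\theta u\cdot z}Se^{\theta u\cdot z}$ is bounded, being the propagator for the path $b+i\theta u^\perp$. Define
\begin{equation}
R_\theta=e^{-\theta u\cdot z}R_0e^{\theta u\cdot z}=e^{-2\pi c\theta}\,\mathcal TS_\theta(2\pi,0).
\end{equation}
We call $x_0$ \emph{regular} if the spectral radius $\nu$ of $R_\theta$ is less than 1 for some $\theta$. This does not depend on $u$, since a rotation of $u$ amounts to a change of the origins of time and of $z$.

Every $x_0$ is regular if $c>\max|V'|$, because $\|S_\theta(2\pi,0)\|\le\exp[2\pi\theta\max|V'|+O(\theta^2)]$. This is the regime of Ref.~\cite{gy}. In general the following holds: \emph{given $V$ and $c$, there is a discrete set of real $\lambda$ outside which the potential $\lambda V$ has only finitely many non-regular $x_0$ per period.}

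To see this, fix $\theta$. By Eq.~(\ref{dyson}), $R_\theta$ differs from $e^{-2\pi c\theta}\mathcal T$ by a compact operator. Its spectrum outside the disc of radius $e^{-2\pi c\theta}$ therefore consists of isolated eigenvalues of finite multiplicity. Between vectors of compact support in $u\cdot z$, the matrix elements of $R_\theta^n$ are bounded in $n$, since $R_0$ is unitary. These vectors are dense, so the resolvent has no pole outside the unit circle, and $\nu\le1$.

Let $\xi$ denote either real parameter, $\lambda$ or $x_0$. The operator $R_\theta$ is analytic in $\xi$, and the set on which $\nu=1$ is closed. Suppose that this set accumulates at $\xi_0$, say from the right. The eigenvalues near the unit circle form finitely many branches $e^{-ih(s)}$, with $h$ analytic and $\xi=\xi_0+s^k$ \cite{kato}. One branch has modulus 1 on a sequence $s\downarrow0$, so its $h$ has real Taylor coefficients. The points $se^{\pm i\pi/k}$ both correspond to the real value $\xi_0-s^k$ and give complex conjugate values of $h$. Neither eigenvalue lies outside the unit circle, so both lie on it. Thus $\nu=1$ on a neighbourhood of $\xi_0$.

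The accumulation points therefore form an open and closed set, and $\nu=1$ either for all $\xi$ or on a discrete set only. For $\xi=\lambda$ and $x_0=0$, the first case is excluded by $\lambda=0$. For the remaining $\lambda$ and $\xi=x_0$, it is excluded by $x_0=0$. This proves the assertion.

Return to the detuned path, with $x_0$ regular. Let $u$ be the direction of $b'(0)$ and put $q_t=u\cdot(z+b(t))$. Choose $n_0$ with $\|R_\theta^{n_0}\|\le1/4$. For $0\le t\le\ell/|\Delta|$ we have $|b'-cu|\le C\ell+o(1)$. The propagator $S_\theta$ is norm continuous in the path and in $x_0$, and a translation of $z$ removes the initial value of $b$. If $\ell$ is small, it follows that $\|e^{-\theta q_t}S(t,t')e^{\theta q_{t'}}\|\le1/2$ on each successive block of $n_0$ cycles. Multiplying the blocks,
\begin{equation}
\|e^{-\theta q_t}S(t,t')e^{\theta q_{t'}}\|\le Ce^{-\gamma(t-t')},\qquad0\le t'\le t\le\ell/|\Delta| .
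\end{equation}

Divide this time range into windows with endpoints $t_j=2\pi mj$. Write $S_j=S(t_j,0)$, $D_j=D(t_{j+1},t_j)$ and $q_j=q_{t_j}$, and let $\Pi_j$ project on $|q_j|\le R$. Then
\[
\|\Pi_jS(t_j,t_l)\Pi_l\|\le\min\bigl(1,Ce^{2\theta R-\gamma|t_j-t_l|}\bigr).
\]
These are the blocks of $YY^\dagger$, where $Y\psi=(\Pi_jS_j\psi)_j$. Schur's test gives $\sum_jS_j^\dagger\Pi_jS_j\le C(1+R)$. Take $R=1,2,4,\dots$ up to $n$, and use $\langle q\rangle^{-1/2}\le Cn^{-1/2}$ beyond. For any $n$ windows this yields
\begin{equation}\label{smooth}
\sum_j\|\langle q_j\rangle^{-1/4}S_j\psi\|^2\le C\sqrt n\,\|\psi\|^2 .
\end{equation}
By Eq.~(\ref{dyson}) and $|q_j|\le|Z|$, the operator $\langle q_j\rangle^{1/4}D_j\langle q_j\rangle^{1/4}$ is bounded. The same is true with $D_j$ replaced by the increment $S^\dagger[z,S]$ of $z$ over one window. Summing the increments with $m=1$,
\begin{equation}\label{sqrt}
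\|D(t,t')\|+\|S(t,t')^\dagger zS(t,t')-z\|\le C(1+t-t')^{1/2},\qquad0\le t'\le t\le\ell/|\Delta| .
\end{equation}
The constant does not change when $\ell$ is decreased.

\subsection{Upper bound for the drift.}

We now prove that, uniformly on compact sets of regular $x_0$,
\begin{equation}\label{upper}
\sup_{t\ge1/|\Delta|}v(t)\le\frac{M(x_0)+o(1)}{\sqrt a}.
\end{equation}
All the estimates allow $x_0$ to vary with $\omega$ and tend to a regular point, which gives the uniformity.

Let $t_*$ be the largest multiple of $T$ not exceeding $\ell/|\Delta|$. It is enough to show that $\sqrt a\,v(t_*)\le M+o(1)$ for each small $\ell$. Indeed, split $t$ into blocks of length $t_*$ and a remainder. Periodicity and Eq.~(\ref{sqrt}) then give $\sqrt a\,v(t)\le M+C\sqrt\ell+o(1)$, and we let $\ell\to0$.

Up to $O(1)$, $D(t_*)=\sum_jS_j^\dagger D_jS_j$, with $O(a)$ terms. Let $X$ be a cutoff at scale $a$. Represent it as a Fourier integral of the operators $e^{i\mathbf k\cdot z/a}$. Equation~(\ref{sqrt}) then gives $\|[S_j,X]\|=O(a^{-1/2})$. By Eq.~(\ref{smooth}) and the Schwarz inequality, $\sum_j\|D_jS_j\psi\|\le Ca^{3/4}\|\psi\|$. Hence, for any set of windows,
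\begin{equation}\label{move}
\sum_jS_j^\dagger D_jS_jX=\sum_jS_j^\dagger D_jXS_j+O(a^{1/4}).
\end{equation}
Since $[D_j,X]=O(1/a)$, it also follows that $[D(t_*),X]=O(a^{1/4})$.

Fix $\epsilon>0$. We claim that every $\zeta\in\mathbb R^2\cup\{\infty\}$ has a neighbourhood such that, for $\chi$ supported in it,
\begin{equation}\label{local}
\|D(t_*)X\|\le t_*a^{-1/2}[M+\epsilon+o(1)].
\end{equation}
There are three cases.

(i) \emph{$\zeta=\infty$.} On the neighbourhood $|z|>a/\delta$, Eqs.~(\ref{cv}) and (\ref{dyson}) with $m=1$ give $\|D_jX\|\le C(\delta/a)^{1/2}+o(a^{-1/2})$. Equation~(\ref{move}) proves the claim for small $\delta$.

(ii) \emph{$0<|\zeta|<\infty$.} Write $b=a\beta(\vartheta)$, with $\vartheta=|\Delta|t\in[0,\ell]$. For small $\eta$, the times at which $|\zeta+\beta|\le2\eta$ form at most one interval, of length $O(\eta a)$. By Eq.~(\ref{sqrt}), the windows meeting it contribute at most $C\sqrt{\eta a}+O(1)$. Fix $\eta$ so that this is less than $\epsilon t_*a^{-1/2}/2$.

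In the other windows, take $z=a\zeta'$ with $|\zeta'-\zeta|\le\delta<\eta$. Then $\rho\ge\eta a$, and $r$ equals $r(\zeta',\vartheta)=c\,\partial_\vartheta|\zeta'+\beta(\vartheta)|$ up to $o(1)$. By Eqs.~(\ref{cv}), (\ref{phi}) and (\ref{move}), these windows contribute at most
\[
C\sqrt{\frac a\eta}\,\Bigl[\int\sup_{|\zeta'-\zeta|\le\delta}\frac{\Phi_m(r(\zeta',\vartheta))}{m}\,d\vartheta+o(1)\Bigr],
\]
where the integral extends over $|\zeta+\beta|\ge2\eta$. The function $r(\zeta,\vartheta)$ is analytic in $\vartheta$ there. It is nonconstant, because $|\zeta+\beta|^2=1+|\zeta|^2+2\zeta\cdot\beta$ is not the square of an affine function of $\vartheta$. Thus $\Phi_m(r(\zeta,\vartheta))/m\to0$ for almost every $\vartheta$. The integral becomes as small as we wish on choosing first $m$ large and then $\delta$ small.

(iii) \emph{$\zeta=0$.} Take $m=1$ and $|z|\le\delta a$. Then $\rho\ge(1-\delta)a$, and $r=O(\delta)$ because $b\cdot b'=0$. The error in Eq.~(\ref{avg}) contributes $[C\delta+o(1)]a^{-1/2}$ to $\|D_jX\|$. The leading term is an average over the oscillator motion. It is therefore diagonal in the oscillator basis centred at $-b(t_j)$, with eigenvalues
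\[
2\pi\sum_\kappa i\kappa V_\kappa e^{i\kappa x_0}e^{-\kappa^2/4}L_n(\kappa^2/2).
\]
By Eqs.~(\ref{cv}) and (\ref{one}), all but finitely many harmonics may be dropped, at the cost of an arbitrarily small multiple of $a^{-1/2}$. For each remaining one, Fej\'er's formula \cite{szego} reads
\[
e^{-\kappa^2/4}L_n(\kappa^2/2)=\sqrt{\frac{2}{\pi|\kappa|\rho_n}}\Bigl[\cos\Bigl(|\kappa|\rho_n-\frac\pi4\Bigr)+o(1)\Bigr],\qquad\rho_n=\sqrt{2n+1}.
\]
The cutoff restricts $\rho_n$ to $\rho_n\ge(1-2\delta)a$, up to $O(a^{-\infty})$. Comparison with Eq.~(\ref{w}) gives $\|D_jX\|\le2\pi a^{-1/2}[M+C\delta+o(1)]$, and Eq.~(\ref{move}) proves the claim.

The pieces are joined by the usual localization formula \cite{cfks}. Choose a finite partition $\sum_i\chi_i^2=1$ subordinate to these neighbourhoods. Choose also $\tilde\chi_i$ supported in the same neighbourhoods and equal to 1 on the support of $\chi_i$. Then $\sum X_i^2=1+O(1/a)$ and $\tilde X_iX_i=X_i+O(1/a)$. For every normalized $\psi$,
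\[
\langle\psi,D(t_*)\psi\rangle=\sum_i\langle X_i\psi,D(t_*)\tilde X_iX_i\psi\rangle+O(a^{1/4}).
\]
By Eq.~(\ref{local}), the modulus of this expression is at most $t_*a^{-1/2}[M+\epsilon+o(1)]$. Since $D$ is self-adjoint and $\epsilon$ is arbitrary, Eq.~(\ref{upper}) follows.

\subsection{Long-lived states.}

No regularity is assumed in this subsection. We construct a normalized state $\psi$ and an energy $E$, continuous in $x_0$, such that, uniformly in $x_0$,
\begin{equation}\label{quasi}
\|(U-e^{-iET})\psi\|\le e^{-\gamma a^{1/3}},\qquad E=\frac{\cE(x_0)+o(1)}{\sqrt a}.
\end{equation}
At any point where $\cE$ is differentiable, we also show that
\begin{equation}\label{drift}
\frac{\langle\psi,D(t)\psi\rangle}{t}=\frac{\cE'(x_0)+o(1)}{\sqrt a},\qquad\frac1{|\Delta|}\le t\le e^{a^{1/4}} .
\end{equation}
Physically, these states are non-dispersive wave packets locked to the drive \cite{bdz}.

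Put $\sigma=-{\rm sgn}\,\Delta$. Since $N$ has integer spectrum, $U=e^{-i\sigma T|\Delta|N}S(T,0)$. Let $P$ project on $N\le a^{2/3}$. For $|z|\le3a^{1/3}$ and $t'=0$ we have $\rho=a+x+O(a^{-1/3})$ and $r=O(a^{-2/3})$. The integral in Eq.~(\ref{avg}) is $2\pi\sum i\kappa V_\kappa e^{i\kappa x_0}J_0(\kappa\rho)$. The large-argument form of $J_0$, and Eq.~(\ref{cv}) at scale $a^{1/3}$, give in norm
\begin{equation}\label{low}
\begin{split}
i[S(T,0)-1]P&=Ta^{-1/2}\,w(x_0,a+x)P+o(a^{-1/2}),\\
D(T)P&=Ta^{-1/2}\,\partial_{x_0}w(x_0,a+x)P+o(a^{-1/2}).
\end{split}
\end{equation}

On the range of $P$, consider the Hermitian matrix
\begin{equation}\label{A}
A=\sigma P\frac{U^\dagger-U}{2i}P=\sin(T|\Delta|N)+A_1,\qquad A_1=Ta^{-1/2}P\,\sigma w(x_0,a+x)P+o(a^{-1/2}).
\end{equation}
Let $\mu$ be its lowest eigenvalue and $\varphi$ a normalized eigenvector. The sine is nonnegative, so $\mu\ge Ta^{-1/2}[\sigma\cE+o(1)]$. For the opposite inequality, use a Gaussian of small fixed width centred at a minimum of $\sigma w(x_0,a+x)$ with $0\le x\le d$. Its sine term is only $O(1/a)$. Letting the width tend to zero afterwards, we get
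\[
\mu=Ta^{-1/2}[\sigma\cE+o(1)].
\]
Consequently $\langle\varphi,\sigma w\varphi\rangle=\sigma\cE+o(1)$, and the distribution of $a+x$ modulo $d$ concentrates on the minima of $\sigma w$.

The truncation error is controlled by exponential weights, as in Ref.~\cite{ct}. Fix $0<\theta<\theta_0$, and let $G^2$ be the average of $e^{2\theta u\cdot z}$ over the unit vectors $u$. The operator $G$ is a function of $N$, with increasing eigenvalues $G_n=[e^{\theta^2}L_n(-2\theta^2)]^{1/2}$, and $\ln G_n\sim\theta\sqrt{2n}$ \cite{szego}. The bounds on $S_\theta^{\pm1}$ in all directions give $\|GU^{\pm1}G^{-1}\|\le C$, and hence $\|GA_1G^{-1}\|\le C$. Put $W=G^{1/10}$. Since $\|A_1\|\le Ca^{-1/2}$, the three-lines theorem gives
\[
\|WU^{\pm1}W^{-1}\|\le C,\qquad\|WA_1W^{-1}\|\le Ca^{-9/20}.
\]

Let $P'$ project on $a^{3/5}<N\le a^{2/3}$. There $\sin(T|\Delta|N)-\mu\ge\gamma a^{-2/5}$, so the eigenvalue equation implies $\|WP'\varphi\|\le Ca^{-1/20}\|W\varphi\|$. For large $a$ it follows that
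\[
\|W\varphi\|\le2\|W(P-P')\varphi\|\le e^{Ca^{3/10}} .
\]
On the range of $1-P$ we have $W\ge e^{\gamma a^{1/3}}$. Therefore $\|(1-P)U^{\pm1}\varphi\|\le e^{-\gamma a^{1/3}}$, with a smaller $\gamma$.

Define the small energy $E$ by $\sin ET=\sigma\mu$. We have shown that $(U^\dagger-U-2i\sin ET)\varphi=O(e^{-\gamma a^{1/3}})$. Now
\[
U^\dagger-U-2i\sin ET=-U^\dagger(U-e^{-iET})(U+e^{iET}),
\]
and $(U+e^{iET})\varphi=2\varphi+O(a^{-1/3})$. Normalizing this last vector gives $\psi=\varphi+O(a^{-1/3})$ and proves Eq.~(\ref{quasi}).

Since $\|D(T)\varphi\|=O(a^{-1/2})$, the expectations of $D(T)$ in $\psi$ and in $\varphi$ differ by $O(a^{-2/3})$. If $s$ minimizes $\sigma w(x_0,\cdot)$, then $\sigma w(\cdot,s)-\sigma\cE$ has a minimum at $x_0$, so $\partial_{x_0}w(x_0,s)=\cE'(x_0)$. Equation~(\ref{low}) thus gives
\[
\langle\psi,D(T)\psi\rangle=Ta^{-1/2}[\cE'+o(1)].
\]
Finally, $\langle\psi,D(nT)\psi\rangle=n\langle\psi,D(T)\psi\rangle+O(n^2e^{-\gamma a^{1/3}})$, which proves Eq.~(\ref{drift}).

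\subsection{Exact subbands.}

Let $\omega=K/K'$, with positive integers $K,K'$. Then $U^K=S(KT,0)$. If $Y$ is of order $\langle Z\rangle^{-1/2}$, then $(Y^\dagger Y)^2$ has a square-integrable symbol, so $Y$ belongs to the Schatten class of index 8. Equation~(\ref{dyson}) and a telescoping sum give $\|U^K-1\|_8\le CK$.

The quasienergy spectrum is therefore pure point and accumulates only at multiples of $\omega/K$. At most $C\delta^{-8}$ quasienergies, modulo $\omega$, lie at distance $\ge\delta$ from these multiples. Away from them the quasienergies form analytic subbands $\varepsilon_j(x_0)$ \cite{kato}, with $|\varepsilon_j'|\le\max|V'|$.

Let $v_I$ be the supremum of $|\varepsilon_j'(x_0)|$ over all subbands and all $x_0\in I=[x_1,x_2]$. We show that, for any sequence of such frequencies obeying Eq.~(\ref{limit}) and $K\le e^{a^{1/4}}$,
\begin{equation}\label{lower}
\liminf\sqrt a\,v_I\ge\frac{|\cE(x_2)-\cE(x_1)|}{x_2-x_1}.
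\end{equation}

Take $\delta=1/(Ka)$ and cover $I$ by closed sets of two kinds. The first kind are the sets where $|E(x_0)-l\omega/K|\le3\delta$, with $l$ an integer. At most $K$ of them are nonempty, and $E$ varies by at most $6\delta$ on each.

Elsewhere, by Eq.~(\ref{quasi}), $E$ is within $Ce^{-\gamma a^{1/3}}$ of a quasienergy whose distance from the multiples is at least $2\delta$. Divide $I$ into $O(1/\delta)$ closed cells of length at most $\delta/\max|V'|$. Such a quasienergy continues across its cell and stays at distance at least $\delta$. For each cell and each such subband, take the set of points of the cell where $|E-\varepsilon_j|\le Ce^{-\gamma a^{1/3}}$. There are $O(\delta^{-9})$ sets of this second kind, and on each
\[
|E(x)-E(x')|\le v_I|x-x'|+2Ce^{-\gamma a^{1/3}} .
\]

Start at $x_1$. Choose a set of the cover containing points that approach the current point from the right, move to the last point of that set, and repeat. Each set is used at most once, and the process ends at $x_2$. Therefore
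\[
|E(x_2)-E(x_1)|\le v_I(x_2-x_1)+6K\delta+C\delta^{-9}e^{-\gamma a^{1/3}} .
\]
The last two terms are $o(a^{-1/2})$, and Eq.~(\ref{lower}) follows from Eq.~(\ref{quasi}).

\section{Results and discussion.}

In ordinary units, the preceding bounds have the following consequences.

\begin{enumerate}
\item[a.] At regular $x_0$, the drift of every state is suppressed at least as fast as $|F_0/F|^{1/2}\propto|\omega-\omega_c|^{1/2}$. Equation~(\ref{upper}) is uniform in the Landau index and holds for arbitrarily long times. It requires no smallness of $V$ relative to $\hbar\omega_c$ or to the laser field.

\item[b.] No profile gives a flat dispersion $\cE$. Indeed, $w=g_+(x_0+s)+g_-(x_0-s)$, where
\[
g_\pm(x)=\sum_\kappa\frac{V_\kappa}{\sqrt{2\pi|\kappa|}}\,e^{i\kappa x\mp i(\pi/4)\,{\rm sgn}\,\kappa}
\]
are, up to a constant factor, the two half-order integrals of $V$. They are analytic and nonconstant, so each has finitely many minima per period. Now $\min_sw$ equals $\min g_++\min g_-$ exactly when $2x_0$ is, modulo $d$, the sum of a minimum point of $g_+$ and one of $g_-$. This happens on a finite nonempty set of $x_0$ per period. The same argument applies to maxima. Hence $\cE$ is a nonconstant Lipschitz function, of period $d/2$. By Eqs.~(\ref{drift}) and (\ref{lower}), the exponent $1/2$ cannot be improved.

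\item[c.] For the sinusoidal profile, the long-lived states have the dispersion
\begin{equation}\label{band}
E(x_0)=\mp\frac{V_b}{\sqrt{2\pi|F/F_0|}}\Bigl[\Bigl|\cos\frac{2\pi x_0}{d}\Bigr|+o(1)\Bigr],
\end{equation}
with the upper sign for $\omega<\omega_c$. Here $|\cE'|=M$ wherever $\cos(2\pi x_0/d)\ne0$, so the upper and lower bounds agree. At every such regular point,
\begin{equation}\label{law}
v(t)=\frac{2\pi l_B^2}{\hbar d}\,\frac{V_b}{\sqrt{2\pi|F/F_0|}}\Bigl[\Bigl|\sin\frac{2\pi x_0}{d}\Bigr|+o(1)\Bigr]
\end{equation}
for $|\omega-\omega_c|^{-1}\le t\le\omega_c^{-1}\exp[(a/l_B)^{1/4}]$. At the commensurate frequencies of Eq.~(\ref{lower}) no restriction on time remains. On any closed interval of regular points, the largest group velocity of the exact subbands is asymptotic to the maximum of Eq.~(\ref{law}). This follows from Eq.~(\ref{upper}), together with Eq.~(\ref{lower}) applied to subintervals.

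\item[d.] The collapse predicted by Eq.~(\ref{kha}) does not occur near the resonance. A relative change of $F$ of order $|\omega-\omega_c|/\omega_c$ places $F/F_0$ at a zero of $J_0$, and such a change respects Eq.~(\ref{limit}). The KHA then makes all subbands flat, whereas Eqs.~(\ref{band}) and (\ref{law}) are unchanged. This conclusion rests on the lower bounds alone, so it holds for every barrier height.

\item[e.] The reason is visible in Eq.~(\ref{A}). Neighbouring Landau levels are connected by one photon with an energy mismatch $\hbar|\omega-\omega_c|$. Their coupling, of size $V_b|F_0/F|^{1/2}$, must be compared with this mismatch rather than with $\hbar\omega_c$, and the ratio diverges at resonance. The states are then pinned by the potential $w$. The orbit radius adjusts itself to an extremum of the Bessel function, so its zeros play no role.
\end{enumerate}

Several questions remain open. The optimal constant for a non-sinusoidal profile is only placed between $|\cE'|$ and $M$. We have not excluded non-regular points, and the lower bound at infinite time is proved only for commensurate frequencies. The results are asymptotic, and we do not estimate how small the detuning must be when the barriers are high. As in Ref.~\cite{rp}, relaxation and non-parabolicity are neglected, and in a sample they limit the size of the driven orbit.

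Within this model, we conclude that the drift in the magnetic subbands vanishes as the square root of the detuning, and that no choice of the laser amplitude produces a collapse close to the cyclotron frequency.

\end{document}
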